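\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ba}{\bar{a}}
\newcommand{\br}{\bar{r}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\Fr}{\mathrm{fr}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\rel}{\mathrel{\triangleleft}}
\newcommand{\BsrSlr}{BSR(SLR)}
\newcommand{\BsrBd}{BSR(BD)}

\begin{document}

\title{Bounded Difference Constraints over the Reals\\ Can Be Eliminated from the\\ Bernays--Sch\"onfinkel--Ramsey Fragment}
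\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt showed that the Bernays--Sch\"onfinkel--Ramsey fragment remains decidable when it is extended by bounded difference constraints, or by simple linear constraints, over the reals. His proofs use Ramsey theory to construct uniform models, separately for the two extensions. This paper gives a short proof of both theorems. Bounded difference constraints are removed by an explicit translation, which replaces the real arguments of an atom by a subscript on its predicate symbol. Correctness follows by putting ultrafilter quantifiers in front of a clause and distributing them over its atoms. Simple linear constraints reduce to the first case through an increasing bijection of the real line.
\end{abstract}

\section{Introduction}

Uninterpreted predicate symbols make linear arithmetic undecidable~\cite{Putnam}. This persists for universal sentences~\cite{HVW}, and also for quantified difference logic over the reals with one unary predicate~\cite{BFV}. Voigt~\cite{Voigt} (see also~\cite{Thesis}) found two decidable combinations in which predicates may have any arity. They extend the Bernays--Sch\"onfinkel--Ramsey fragment (BSR), that is, finite sets of clauses with equality and constants but no other function symbols. In \BsrSlr, real variables may be compared with each other and with ground linear terms that contain unknown constants. In \BsrBd, they may be compared with each other and with rationals, and a clause may constrain a difference $x-y$ provided that it bounds $x$ and $y$.

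We give a simpler proof that satisfiability is decidable for both fragments (Theorems~\ref{thm:bd} and~\ref{thm:slr}, which are Theorems~20 and~13 in the extended version of~\cite{Voigt}). The original argument normalizes the clauses, colors tuples of reals, extracts homogeneous sets, and rebuilds a model from representatives of equivalence classes. It does so once for each fragment and takes ten lemmas, among them Ramsey's theorem and three variants for products. None of these lemmas is used here. We translate a \BsrBd\ clause set into an equisatisfiable BSR clause set without arithmetic (Section~\ref{sec:bd}). In either direction, the new model is defined from the old one by a single formula. The fragment \BsrSlr\ then needs no combinatorial argument of its own (Section~\ref{sec:slr}). We import two textbook facts: the existence of ultrafilters and, for \BsrSlr, the decidability of systems of linear inequalities. The appendix shows how ordinary limits can replace the former.

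The ingredients have precedents. Our subscripts are the clock regions of Alur and Dill~\cite{AD}, written as tuples of terms. Voigt uses regions as well, and the ideas of compressing large values and of guessing the order of the ground terms also come from~\cite{Voigt}. Iterated ultrafilters (Section~\ref{sec:tools}) underlie a well-known proof of Ramsey's theorem, and Gaifman~\cite{Gaifman} used them to obtain indiscernibles without that theorem. See~\cite{EKM} for an exposition and~\cite{Blass} for ultrafilters as quantifiers. Our contribution is to apply this device directly to the clauses, so that no homogeneous set has to be found, and to derive one decidability theorem from the other.

Closest in spirit, apart from~\cite{Voigt}, is the work of Klin, Kopczy\'nski, Ochremiak, and Toru\'nczyk~\cite{KKOT}. They decide definable infinite constraint satisfaction problems by passing to solutions that are invariant under order automorphisms. For this they invoke Pestov's fixed point theorem, a topological form of Ramsey's theorem. On the algorithmic side, a clause learning procedure for bounded difference constraints is given in~\cite{BFW}, and Horn clauses that compare variables only with constants are translated into Datalog in~\cite{Hammer}.

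\section{Preliminaries and notation}\label{sec:prelim}

We work with the clause classes of~\cite{Voigt}. There is a \emph{base sort}, which always denotes $\Real$, and a \emph{free sort}, whose terms are variables and constant symbols. A \emph{clause} $\Lambda \,\|\, \Gamma \to \Delta$ stands for the universal closure of $(\bigwedge\Lambda \wedge \bigwedge\Gamma) \to \bigvee\Delta$. The members of $\Lambda$ are arithmetic constraints. The members of $\Gamma$ and $\Delta$ are equations between free-sort terms and atoms $P(\bs,\by)$, where $P$ is uninterpreted, $\bs$ is a tuple of free-sort terms, and $\by$ is a tuple of base-sort variables. Both tuples may be empty or have repeated entries, and writing $\bs$ first is only a convention. Throughout, $\rel$ is one of $<, \leq, =, \neq, \geq, >$.

\begin{definition}[\BsrSlr]
In a \emph{\BsrSlr\ clause}, the permitted constraints are $s \rel t$, $x \rel t$, and $x \rel y$. Here $x,y$ are variables, and $s,t$ are ground terms formed with $+$ and $-$ from rationals and uninterpreted base-sort constants (\emph{Skolem constants}).
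\end{definition}

\begin{definition}[\BsrBd]
In a \emph{\BsrBd\ clause}, the permitted constraints are $x \rel c$, $x \rel y$, and $x-y \rel c$ with rational $c$. A constraint $x-y \rel c$ must be accompanied in $\Lambda$ by rational lower and upper bounds on both $x$ and $y$.
\end{definition}

An \emph{interpretation} $\cA$ provides a nonempty domain for the free sort, values for the constant symbols, and a relation $P^\cA$ for every $P$. The base-sort variables of the clause under discussion are always listed as $\bx = \tup{x_1,\ldots,x_n}$. A \emph{solution} of $\Lambda$ is a tuple $\br \in \Real^n$ of values for $\bx$ that makes all of $\Lambda$ true. For $\by = \tup{x_{i_1},\ldots,x_{i_m}}$ we put $\br|_{\by} := \tup{r_{i_1},\ldots,r_{i_m}}$, and likewise for other $n$-tuples. Functions on $\Real$ act on tuples entry by entry. The fractional part of $r$ is $\Fr(r) := r - \floor{r}$.

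A clause set is \emph{pure} if it does not mention the base sort. Satisfiability of finite pure clause sets is decidable by a classical argument. We may assume that some constant symbol is present. Any model can then be restricted to the values of the constant symbols, which leaves finitely many finite structures to inspect.

Finally, a bijection $g : \Real \to \Real$ \emph{transports} an interpretation: replace each $\tup{\ba,\br} \in P^\cA$ by $\tup{\ba,g(\br)}$. Suppose that we change every $\Lambda$ in a clause set so that its new solutions are exactly the $g$-images of the old ones. Then an interpretation satisfies the old set if and only if its transport satisfies the new set.

\section{Basic tools from the theory of ultrafilters}\label{sec:tools}

An \emph{ultrafilter} on the interval $(0,1)$ is a family $\cU$ of subsets such that, for all $X,Y \subseteq (0,1)$,
\[
 X \cap Y \in \cU \iff X \in \cU \text{ and } Y \in \cU,
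 \qquad\qquad
 (0,1)\setminus X \in \cU \iff X \notin \cU .
\]
In particular, $\cU$ is closed under supersets, contains $(0,1)$, and does not contain $\emptyset$. By Zorn's lemma, every family of subsets whose finite intersections are nonempty extends to an ultrafilter. We fix an ultrafilter $\cU$ that contains all intervals $(d,1)$ with $0 \leq d < 1$.

The variables $\xi, \xi_1, \xi_2, \ldots$ range over $(0,1)$. For any statement $\varphi$, we write $\U\xi.\,\varphi(\xi)$ if the set $\{\xi \mid \varphi(\xi)\}$ belongs to $\cU$. This may be read as ``$\varphi$ holds for almost all $\xi$''.

\begin{lemma}\label{lem:rules}
The prefix $\U\xi_1 \cdots \U\xi_k$, where $k \geq 0$, obeys the following rules.
\begin{enumerate}[label=(\roman*), nosep]
\item It commutes with all Boolean connectives.
\item If $\varphi$ holds whenever $\xi_1 < \ldots < \xi_k$, then $\U\xi_1 \cdots \U\xi_k.\,\varphi$ holds.
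\item For $1 \leq j_1 < \ldots < j_\ell \leq k$ and any $\ell$-ary relation $\psi$ on $(0,1)$,
\[
 \U\xi_1 \cdots \U\xi_k.\,\psi(\xi_{j_1},\ldots,\xi_{j_\ell})
 \iff
 \U\xi_1 \cdots \U\xi_\ell.\,\psi(\xi_1,\ldots,\xi_\ell).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The definition of an ultrafilter says that one quantifier commutes with $\wedge$ and $\neg$. Hence, so does a string of them.

(ii) The hypothesis reads $\forall \xi_1 \in (0,1)\; \forall \xi_2 \in (\xi_1,1) \cdots \forall \xi_k \in (\xi_{k-1},1).\,\varphi$. Each of these ranges belongs to $\cU$, so each quantifier can be weakened to $\U$, starting with the innermost.

(iii) Since $(0,1) \in \cU$ and $\emptyset \notin \cU$, a quantifier whose variable does not occur can be deleted. Delete all of these and rename the remaining bound variables.
\end{proof}

\section{Deciding satisfiability of \BsrBd\ clause sets}\label{sec:bd}

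Let $N$ be a finite \BsrBd\ clause set. We may assume that its rational constants are integers: multiply them by a common denominator $d > 0$ and transport along $r \mapsto dr$. Let $\kappa$ be a positive integer that bounds their absolute values, and put $I := (-\kappa-1,\kappa+1)$. Fix a strictly increasing map $h : \Real \to I$ that is the identity on $[-\kappa,\kappa]$. For instance, send $\pm(\kappa+t)$ to $\pm(\kappa + \frac{t}{1+t})$ for $t > 0$.

\begin{definition}[shape]
Let $f_1 < \ldots < f_k$ be the distinct nonzero fractional parts in a tuple $\br$ of reals. The \emph{shape} $[\br]$ is the tuple of terms obtained by replacing every entry $z + f_j$, where $z$ is an integer, with the term $z + \xi_j$. Integer entries are kept.
\end{definition}

For example, $\tup{2.7,\ 0.3,\ 1,\ -0.3}$ has the shape $\tup{2+\xi_2,\ \xi_1,\ 1,\ -1+\xi_2}$. We write $\tau(e_1,\ldots,e_k)$ for the value of a shape $\tau$ at $\xi_1 = e_1, \ldots, \xi_k = e_k$. If $0 < e_1 < \ldots < e_k < 1$, this tuple again has the shape $\tau$. Selecting entries from a tuple does not change the order of their fractional parts. Therefore,
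\begin{equation}\label{eq:select}
\text{$[\br|_{\by}]$ is $[\br]|_{\by}$ with its variables renumbered as $\xi_1, \xi_2, \ldots$ in the same order.}
\end{equation}

\begin{lemma}\label{lem:solutions}
Let $\Lambda \,\|\, \Gamma \to \Delta$ be in $N$ and let $\br$ be a solution of $\Lambda$. Then
\begin{enumerate}[label=(\roman*), nosep]
\item every tuple with the same shape as $\br$ is a solution, and
\item $h(\br)$ is a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every constraint tests the sign of some $u - v - c$, where $c$ is an integer, $u$ is an entry of $\br$, and $v$ is an entry or $0$. As $|\Fr(u) - \Fr(v)| < 1$, this is the sign of the integer $\floor{u} - \floor{v} - c$ if that integer is nonzero, and the sign of $\Fr(u) - \Fr(v)$ otherwise. The shape determines both.

(ii) The map $h$ is strictly increasing and fixes the constants, so it preserves $x \rel c$ and $x \rel y$. The bounds in $\Lambda$ confine the variables of a difference constraint to $[-\kappa,\kappa]$, where $h$ moves nothing.
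\end{proof}

\begin{definition}[the pure clause set $N^\flat$]
For every $P$ in $N$, say with $m$ base-sort arguments, and every shape $\tau$ of a tuple in $I^m$, let $P_\tau$ be a new predicate symbol that takes only the free-sort arguments of $P$. Given a clause $C = \Lambda \,\|\, \Gamma \to \Delta$ and $\br \in I^n$, let $C_{\br}$ be the clause $\Gamma \to \Delta$ with every atom $P(\bs,\by)$ replaced by $P_{[\br|_{\by}]}(\bs)$. The set $N^\flat$ consists of all $C_{\br}$ such that $C \in N$ and $\br \in I^n$ is a solution of the constraints of $C$.
\end{definition}

For example, the clause
\[
 0 \leq x \leq 2,\ \ 0 \leq y \leq 2,\ \ y - x < 1 \;\;\|\;\; Q(u,x,y) \to P(u,x),\, P(u,y)
\]
and the solution $x = 0.7$, $y = 1.2$ contribute $Q_{\tup{\xi_2,\,1+\xi_1}}(u) \to P_{\tup{\xi_1}}(u),\, P_{\tup{1+\xi_1}}(u)$. Each atom numbers its variables $\xi_j$ afresh.

The set $N^\flat$ is finite and computable. Indeed, by~\eqref{eq:select} and Lemma~\ref{lem:solutions}(i), only the shape $\tau$ of $\br$ matters, so $\br$ can be replaced by $\tau(\frac{1}{n+1},\ldots,\frac{k}{n+1}) \in I^n$. It thus suffices to let the entries of $\br$ run through the finitely many multiples of $\frac{1}{n+1}$ in $I$.

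\begin{lemma}\label{lem:main}
$N$ is satisfiable if and only if $N^\flat$ is satisfiable.
\end{lemma}
\begin{proof}
In both directions we keep the free domain and the values of the constant symbols, so equations keep their truth values. Below, $C = \Lambda \,\|\, \Gamma \to \Delta$ is any clause in $N$, and $\beta$ is any assignment to the free-sort variables.

\smallskip
Suppose $\cB \models N^\flat$. Define $\cA$ by
\[
 \tup{\ba,\bar{q}} \in P^\cA \quad:\Longleftrightarrow\quad \ba \in P_{[h(\bar{q})]}^{\cB} .
\]
Let $\br$ be a solution of $\Lambda$. By Lemma~\ref{lem:solutions}(ii), the clause $C_{h(\br)}$ belongs to $N^\flat$, so it is true under $\cB,\beta$. By the definition of $\cA$, its atoms have the same truth values as the corresponding atoms of $\Gamma \to \Delta$ under $\cA,\beta[\bx \mapsto \br]$. Hence $\cA \models C$.

\smallskip
Conversely, suppose $\cA \models N$. For a shape $\tau$ with variables $\xi_1,\ldots,\xi_\ell$, define
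\begin{equation}\label{eq:model}
 \ba \in P_\tau^\cB \quad:\Longleftrightarrow\quad
 \U\xi_1 \cdots \U\xi_\ell.\ \ \tup{\ba,\tau(\xi_1,\ldots,\xi_\ell)} \in P^\cA .
\end{equation}
Let $\br \in I^n$ be a solution of $\Lambda$, and let its shape $\sigma$ have the variables $\xi_1,\ldots,\xi_k$. By Lemma~\ref{lem:solutions}(i), $\sigma(\xi_1,\ldots,\xi_k)$ is a solution of $\Lambda$ whenever $\xi_1 < \ldots < \xi_k$. Since $\cA \models C$, Lemma~\ref{lem:rules}(ii) yields
\[
 \U\xi_1 \cdots \U\xi_k.\ \ \cA,\beta[\bx \mapsto \sigma(\xi_1,\ldots,\xi_k)] \models \Gamma \to \Delta .
\]
Use Lemma~\ref{lem:rules}(i) to move the prefix onto the individual atoms. On an equation it is vacuous. An atom $P(\bs,\by)$, where $\bs$ has the value $\ba$, turns into the statement
\[
 \U\xi_1 \cdots \U\xi_k.\ \ \tup{\ba,\ \sigma(\xi_1,\ldots,\xi_k)|_{\by}} \in P^\cA .
\]
By~\eqref{eq:select} and Lemma~\ref{lem:rules}(iii), this is equivalent to the right-hand side of~\eqref{eq:model} for $\tau = [\br|_{\by}]$, that is, to $\cB,\beta \models P_{[\br|_{\by}]}(\bs)$. Hence $\cB,\beta \models C_{\br}$.
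\end{proof}

To decide whether $N$ is satisfiable, we therefore compute the pure clause set $N^\flat$ and test it as in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:bd}
There is an algorithm that decides whether a given finite \BsrBd\ clause set has a model.
\end{theorem}

\section{Deciding satisfiability of \BsrSlr\ clause sets}\label{sec:slr}

Now let $N$ be a finite \BsrSlr\ clause set, and let $T$ be the set of ground terms that form one side of a constraint in $N$. An assignment $\gamma$ of reals to the Skolem constants gives each $t \in T$ a value $\gamma(t)$. Only the order of these values turns out to matter.

\begin{definition}[ranking, $N_\rho$]
A \emph{ranking} is a map $\rho : T \to \{1,\ldots,|T|\}$. An assignment $\gamma$ \emph{realizes} $\rho$ if, for all $s,t \in T$, we have $\gamma(s) \leq \gamma(t)$ exactly when $\rho(s) \leq \rho(t)$. The clause set $N_\rho$ results from $N$ by replacing every ground side $t$ of a constraint with the integer $\rho(t)$.
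\end{definition}

The ground constraints of $N_\rho$ compare integers. We may drop those that are true, and drop the clauses containing one that is false. This makes $N_\rho$ a \BsrBd\ clause set, in which no difference constraints occur.

\begin{lemma}\label{lem:ranking}
Let $\gamma$ realize $\rho$. Then $N$ has a model that interprets the Skolem constants by $\gamma$ if and only if $N_\rho$ is satisfiable.
\end{lemma}
\begin{proof}
The map $\gamma(t) \mapsto \rho(t)$ is well defined and strictly increasing on a finite set of reals. Extend it to a piecewise linear increasing bijection $g : \Real \to \Real$. A constraint of $N$ holds for $\br$ under $\gamma$ if and only if its replacement holds for $g(\br)$. Now transport models along $g$ and $g^{-1}$.
\end{proof}

Every $\gamma$ realizes some ranking, namely $\rho(t) := |\{s \in T \mid \gamma(s) \leq \gamma(t)\}|$. By Lemma~\ref{lem:ranking}, $N$ is therefore satisfiable if and only if one of the finitely many rankings $\rho$ passes the following two tests.
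\begin{enumerate}[label=(\alph*)]
\item Some $\gamma$ realizes $\rho$. This asks for a real solution to a finite system of strict and non-strict linear inequalities with rational coefficients, which Fourier--Motzkin elimination decides.
\item $N_\rho$ is satisfiable. Theorem~\ref{thm:bd} decides this.
\end{enumerate}

\begin{theorem}\label{thm:slr}
There is an algorithm that decides whether a given finite \BsrSlr\ clause set has a model.
\end{theorem}

\appendix

\section{Appendix}

\subsection*{An alternative to Section~\ref{sec:tools} without the axiom of choice}

The proofs above do not depend on this appendix. It shows that ordinary limits can replace the ultrafilter in the second half of the proof of Lemma~\ref{lem:main}, which is the only place where it is applied.

Restrict the free domain of $\cA$ to a finite nonempty set containing the values of the constant symbols. Then only finitely many statements $\tup{\ba,\tau(\xi_1,\ldots,\xi_\ell)} \in P^\cA$ appear in~\eqref{eq:model}. View them as $\{0,1\}$-valued functions with arguments in $D := \{\frac12,\frac23,\frac34,\ldots\}$. Fixing all arguments but the last, in every possible way, gives countably many binary sequences indexed by $D$. The usual diagonal argument yields an infinite subset of $D$ along which they all converge. Their limits form finitely many functions with one argument fewer. Repeat the step for these functions, thinning out the subset further, until no arguments are left. Thinning does not affect the limits already obtained. Let $E$ be the final infinite subset, and read $\U\xi$ as the limit for $\xi \to 1$ along $E$.

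Now all the iterated limits in~\eqref{eq:model} exist. Existing limits commute with Boolean operations, $\xi_{j+1}$ eventually exceeds any fixed $\xi_j$, and a limit over an absent variable can be omitted. The three rules of Lemma~\ref{lem:rules} therefore hold for Boolean combinations of the above statements applied to subsequences of $\xi_1,\ldots,\xi_k$. The proof of Lemma~\ref{lem:main} uses no other instances.

\end{document}
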